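# Planar Graphs in Three Dimensions with Cube-Root Distortion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the shortest-path metric of every $n$-vertex planar graph embeds in $\mathbb R^3$ with distortion $n^{1/3+o(1)}$, and in $\mathbb R^d$ with distortion $n^{1/d+o(1)}$ for each fixed $d\ge3$. The exponent is optimal, and the corresponding statement for $d=2$ is known to be false. The previous upper bound had exponent $2/d$. The result extends to weighted planar graphs of polynomial spread. The proof approximates a planar graph at each scale by a tree of spheres, partitions these spheres in a balanced way, and builds a nested sequence of embedded surfaces.

## 1 Introduction

How accurately can the distances in a planar graph be represented in a Euclidean space of fixed dimension? A map $f$ from a finite metric space to $\mathbb R^d$ has *distortion* at most $D$ if, after rescaling,
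$$\operatorname{dist}(u,v)\le \|f(u)-f(v)\|\le D\operatorname{dist}(u,v)\qquad\text{for all }u,v.$$
Graphs are connected and carry their shortest-path metric. The letter $C$ and the $O$-notation denote constants that depend only on $d$, with any further dependence shown by subscripts. We read $\log x$ as $\max\{1,\log_2x\}$.

### 1.1 Planar Graphs

Babilon, Matoušek, Maxová and Valtr [1] embedded every $n$-vertex tree in the plane with distortion $O(\sqrt n)$, and raised the problem for planar graphs. Bateni, Demaine, Hajiaghayi and Moharrami [3] showed that some planar graphs need distortion $\Omega(n^{2/3})$ in the plane. To our knowledge, the worst case in $\mathbb R^3$ was only known to lie between $\Omega(n^{1/3})$ and $O(n^{2/3}\log^{3/2}n)$. We determine the exponent in every dimension above two.

**Theorem 1.** *For all $d\ge3$ and $\varepsilon>0$, every $n$-vertex planar graph embeds in $\mathbb R^d$ with distortion $O_\varepsilon(n^{1/d+\varepsilon})$.*

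The *spread* of a metric is the ratio of its largest distance to its smallest positive distance. An unweighted graph has spread less than $n$, so Theorem 1 is a special case of the following.

**Theorem 2.** *For all $d\ge3$ and $\varepsilon>0$, every $n$-vertex planar graph with positive edge lengths and spread $\Phi$ embeds in $\mathbb R^d$ with distortion $O_\varepsilon(n^{1/d}(n\Phi)^\varepsilon)$.*

### 1.2 Optimality

An embedding of the star $K_{1,n-1}$ with distortion $D$ places $n-1$ disjoint open unit balls in a ball of radius $D+1$. So $D=\Omega(n^{1/d})$, and the exponent in Theorem 1 is best possible. The lower bound of [3] shows that the theorem fails for $d=2$.

We do not know whether the factor $n^\varepsilon$, or the dependence on $\Phi$ in Theorem 2, can be removed.

### 1.3 Previous Results

Table 1 lists the known worst-case bounds; see [14] for further background. When the dimension is unrestricted, the answer for planar metrics is $\Theta(\sqrt{\log n})$, by results of Rao [16] and of Newman and Rabinovich [15].

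| class | $d$ | lower bound | upper bound |
|---|---|---|---|
| all metrics | $\ge3$ | $n^{1/\lceil d/2\rceil}$ [13] | $n^{2/d}\log^{3/2}n$ [13] |
| ultrametrics | $\ge2$ | $n^{1/d}$ | $n^{1/d}$ [2] |
| weighted trees | $\ge2$ | $n^{1/d}$ | $n^{1/(d-1)}$ [10] |
| trees, outerplanar graphs | $2$ | $n^{1/2}$ | $n^{1/2}$ [1, 3] |
| planar graphs | $2$ | $n^{2/3}$ [3] | $n$ [13] |
| planar graphs | $\ge3$ | $n^{1/d}$ | $n^{1/d+o(1)}$, Theorem 1 |

*Table 1: Worst-case distortion in $\mathbb R^d$, up to constant factors.*

### 1.4 Graphs and Spheres

The rest of the paper proves the following statement.

**Theorem 3.** *Let $d\ge3$ and $\varepsilon>0$. Let $P$ be a set of $n$ vertices in an $N$-vertex triangulation $\Sigma$ of the sphere. Then for some $D=O_\varepsilon(n^{1/d}N^\varepsilon)$ there is a $1$-Lipschitz map $F:V(\Sigma)\to\mathbb R^d$ such that $\|F(u)-F(v)\|\ge\operatorname{dist}(u,v)/D$ for all $u,v\in P$ with $\operatorname{dist}(u,v)>D$.*

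*Proof of Theorem 2.* Delete the edges that are not shortest paths. Scale so that the smallest distance is $n\Phi$, round the lengths up to integers, and subdivide into unit edges. Fill each face of length $t$ with a triangulated cylinder of circumference $t$ and height $t$, capped by a cone. The filling creates no shortcuts, and gives a sphere with $N=(n\Phi)^{O(1)}$ vertices.

Apply Theorem 3 to the original vertices, with a sufficiently small $\varepsilon$. Then $D<n\Phi$ unless $n\Phi$ is bounded, in which case the claim is trivial. ∎

## 2 Proof Techniques

Viewed from a distance, a planar graph may look like a surface. Two surfaces in general position can intersect in $\mathbb R^3$ or $\mathbb R^4$, and no small perturbation separates them. We therefore maintain an embedded 2-dimensional complex throughout the construction, and pass from coarse scales to fine scales.

Each stage magnifies the picture by about $\lambda=N^\varepsilon$. The goal of a stage is to divide the number of points near any one location by about $\lambda^d$, unless those points are already close together in $\Sigma$. There are three ingredients.

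1. **Coarsening (Section 4).** We approximate $\Sigma$ at each scale by a tree of spheres and edges. The maps between successive scales cover every triangle exactly once, so they create no overlapping sheets.
2. **Load balancing (Section 5).** We split the part of the surface lying over one location into about $\lambda^{d-1}$ balanced pieces with few adjacencies. Sliding points randomly along pendant paths gains the remaining factor $\lambda$.
3. **Thick layouts (Section 6).** We embed the pieces in a thin neighbourhood of the previous complex. Vertices occupy large rooms and edges occupy narrow corridors. Only the corridors must be used efficiently, since any bounded amount of knotting fits inside a room.

Thick embeddings go back to Kolmogorov and Barzdin [12], and were extended to complexes by Gromov and Guth [9]. Recursive layout by separators is standard in VLSI theory [4], and Diao, Ernst, Por and Ziegler [6] used it to embed plane graphs in $\mathbb Z^3$ while preserving their topology. Here the faces must be embedded as well, and distances must be controlled at all scales.

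We use the fact that planar graphs have Assouad–Nagata dimension at most 2. This was proved by Jørgensen and Lang [11] and by Bonamy et al. [5], following Fujiwara and Papasoglu [8]. Diameters of subsets are always measured in the ambient graph.

**Theorem 4** ([5, 11]). *For every $r>0$, the vertices of any planar graph can be $3$-coloured so that each colour class is a union of sets of diameter $O(r)$ at pairwise distance greater than $r$.*

We also use the *bigon criterion* [7]: if a simple arc and a simple closed curve on a surface cross transversally, and more often than their isotopy classes require, then a subarc of each together bound a disc. For regular neighbourhoods and the disc theorem in piecewise linear (PL) topology, see [17].

## 3 Complexes and Faithful Maps

A *complex* is a finite connected cell complex of vertices, edges and oriented triangles with the following properties.

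- The vertices of each cell are distinct. Parallel edges are allowed.
- Each edge lies in no triangle, in which case it is a *wire*, or in two triangles that induce opposite directions on it.
- Pulling apart the components of the link of every vertex turns the triangles into a union of spheres.

A complex is a *host* if its triangles already form pairwise disjoint spheres. It is a *cactoid* if it can be built from a vertex by repeatedly attaching a sphere or a wire at one vertex. The graph of a cactoid is planar.

Cells are closed. A *facet* is a maximal cell, and the *carrier* of a point is the smallest cell containing it. We extend the graph metric to all points by using half the $\ell_1$-distance in barycentric coordinates on each cell. Simplicial maps are then $1$-Lipschitz.

A simplicial map is *faithful* if each triangle of the target is the image of exactly one triangle, with orientation preserved. Let $X^{(c)}$ be obtained from $X$ by dividing each edge into $c$ edges and each triangle into $c^2$ congruent triangles. A faithful map $X\to Y$ is also a faithful map $X^{(c)}\to Y^{(c)}$. Hence faithful maps $X^{(c)}\to Y$ and $Y^{(c')}\to Z$ compose to a faithful map $X^{(cc')}\to Z$.

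Given a map $f$ into a complex, a point $p$ is *at* a vertex $w$ if $w$ belongs to the carrier of $f(p)$. A map $f$ *follows* a simplicial map $g$ if $f(\sigma)\subseteq g(\sigma)$ for each cell $\sigma$. We use the following observation repeatedly: if $\kappa$ is simplicial and $\kappa f$ follows $g$, then every point at $w$ under $f$ is at $\kappa(w)$ under $g$.

Suppose that the vertices of a cactoid are labelled. A *region* is a maximal connected set of vertices with the same label. A triangle is *rainbow* if it has three different labels.

**Lemma 5.** *A labelled cactoid has a faithful map onto a cactoid, called its quotient, whose vertices are the regions and whose triangles are the rainbow triangles. Every simplicial map that is constant on regions factors through the quotient. If there are $p$ regions, then there are at most $2p$ rainbow triangles and at most $3p$ adjacent pairs of regions.*

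*Proof.* In each sphere, draw the dual edges of all edges whose ends have different labels. Each component of this drawing is a circle or a subdivided cubic plane graph. Replace each circle by a wire and each cubic graph by its dual sphere. Also keep the original wires whose ends have different labels.

By the Jordan curve theorem, these blocks meet at the regions in a tree pattern. Map each edge to the edge dual to the curve crossing it, if there is one, and otherwise to its region. This map has the stated properties. The bounds follow from Euler's formula. ∎

We need one more planar counting fact.

> **(NC)** Suppose that a closed curve runs alongside $j+1$ disjoint connected sets, all on the same side of it. Then it passes from one set to another at most $2j$ times.

This holds because the cyclic pattern $abab$ cannot occur. In particular, the degree of a vertex in a quotient is at most twice its number of distinct neighbours.

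Let $T$ be a triangle. A simplicial disc $D$ is *$\ell$-fillable* if, for some $c\le\ell$, there is a faithful map $T^{(c)}\to D$ that takes the boundary monotonically onto the boundary. An *$\ell$-subdivision* of a complex replaces each edge by a path with at most $\ell$ edges, and each triangle by an $\ell$-fillable disc. The next two lemmas are proved in the appendix.

**Lemma 6.** *(a) A disc with $t$ triangles is $O(t)$-fillable. If $D$ is $\ell$-fillable, then $D^{(c)}$ is $c\ell$-fillable, and any disc obtained by adding $t$ triangles to $D$ is $O(\ell+t)$-fillable.*

*(b) If $X'$ is an $\ell$-subdivision of $X$ and $c\ge C\ell$, then there is a faithful map $X^{(c)}\to X'$. It maps each cell of $X$ onto its subdivision with connected fibres, and on each edge it rounds the constant-speed parametrization.*

**Lemma 7.** *There is an absolute constant $\Delta\ge6$ with the following property. For each complex $K$ of maximum degree at most $b$ and each $c\ge C\log b$, there are a host $K'$ of maximum degree at most $\Delta$ and faithful maps*
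$$\theta:K^{(c)}\to K',\qquad \kappa:K'\to K,$$
*such that $\kappa\theta$ follows the identity and $O(1+\deg v)$ vertices lie over each vertex $v$. If $K$ is a cactoid, then so is $K'$.*

## 4 Coarsening

Given a map $\pi:X\to Y$, we choose a representative $s(y)\in V(X)$ for each $y\in V(Y)$. We say that $\pi$ has *error at most $E$* on a vertex set $U$ if the representatives can be chosen so that

- $\operatorname{dist}(s(y),s(y'))\le E$ for each edge $yy'$ of $Y$, and
- $\operatorname{dist}(u,s(y))\le E$ whenever $u\in U$ is at $y$.

We first extract a single coarse sphere that acts as a balanced separator. Below, $c_0$ is an absolute constant.

**Lemma 8.** *Let $\Sigma$ be a sphere with at most $N$ vertices and non-negative vertex weights summing to $1$. Let $W\ge1$ be an integer and let $\delta=\lceil CW\log N\rceil$. There are a connected vertex set $M$, a sphere or single vertex $S$ with $O(N)$ vertices, and a faithful map $\psi:\Sigma^{(c_0)}\to S^{(W)}$ such that the $\delta$-neighbourhood $U$ of $M$ satisfies the following.*

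*(a) Each component $K$ of $\Sigma-U$ has weight at most $1/2$, its neighbours form a set of diameter $O(\delta)$, and $\psi$ is constant on the cells meeting $K$.*

*(b) As a map to $S$, $\psi$ has error $O(\delta^2/W)$ on $U$.*

*Proof.* **Step 1: Two families of sets.** Apply Theorem 4 with $r=100W\log N$. Start with the components of colour 1. While two components are within distance $20W$, join them by a shortest path. This path is within $20W$ of each of the two. By induction, a component formed from $t$ original ones lies within $20W\log_2t$ of colour 1. So the final components, which we call *$A$-sets*, have diameter $O(r)$.

Do the same with colour 2 in the graph obtained by deleting the $A$-sets, and call the results *$B$-sets*. Whenever a $B$-set is joined to an $A$-set by a path of length at most $3W$ whose interior avoids all $A$-sets, add the interior of one such path to the $B$-set. We now have disjoint connected sets of diameter $O(r)$ such that:

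1. The $A$-sets are more than $20W$ apart.
2. The $B$-sets are more than $14W$ apart in the complement of the $A$-sets.
3. An $A$-set and a $B$-set are adjacent if they are joined by a path of length at most $3W$ whose interior avoids all $A$-sets.

Each component of the uncovered vertices has colour 3, so it has diameter $O(r)$. If there are no sets at all, then $\Sigma$ has diameter $O(r)$ and the lemma is trivial.

**Step 2: A minimal subfamily.** Call a non-empty subfamily $\mathcal M$ *admissible* if:

- each discarded $A$-set is adjacent to at most one $B$-set of $\mathcal M$; and
- for each component $Q$ of $\Sigma-\bigcup\mathcal M$ there is a set $Z_Q$ of diameter at most $\delta$ that contains all members adjacent to $Q$, and such that every component of $Q-Z_Q$ has weight at most $1/2$.

The whole family is admissible, with $Z_Q\supseteq Q$. Choose a minimal admissible $\mathcal M$, and let $\Gamma$ be the bipartite adjacency graph of its members.

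We claim that $\Gamma$ has no separating clique, where the empty clique is allowed. Suppose that $\mathcal K$ is a minimal one. The union of $\mathcal K$ is connected or empty, so each component of its complement is simply connected. Hence, in this complement, the adjacency graph between covered components and uncovered components is a forest.

If some uncovered component is adjacent to two covered components $P_1,P_2$, call it $Q$. Otherwise put $Q=\emptyset$. In the first case every $Z\in\mathcal K$ is adjacent to $Q$. Indeed, $Z$ is adjacent to $P_1$ and $P_2$ by the minimality of $\mathcal K$. If $Z$ were not adjacent to $Q$, then regarding $Z$ as uncovered would give a 4-cycle in the corresponding forest for $\mathcal K\setminus\{Z\}$.

The vertices outside $Q\cup\bigcup\mathcal K$ split into two non-adjacent parts, each containing a member. Discard the members in the lighter part $V_1$. Each changed uncovered component lies in $Q\cup V_1$. Assign to it the set $Z_Q$, or $\bigcup\mathcal K$ if $Q=\emptyset$. This set contains all adjacent members. After its removal, each remaining piece lies in $Q-Z_Q$ or in $V_1$. Also, a newly discarded $A$-set has all its retained neighbours in $\mathcal K$. So the smaller family is admissible, which proves the claim.

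Put $M=\bigcup\mathcal M$. Every $Z_Q$ lies in $U$, which gives the weight and diameter bounds in (a). If $|\mathcal M|\le2$, let $S$ be a vertex and we are done. Otherwise $\Gamma$ is 2-connected. From now on, $A$-sets and $B$-sets are members of $\mathcal M$ unless stated otherwise. They have the following property.

> $(*)$ A walk of length at most $3W$ whose interior avoids the $A$-sets meets at most one $B$-set. This $B$-set is adjacent to any $A$-set containing an end of the walk.

If the walk meets no discarded $A$-set, this follows from properties 2 and 3. Otherwise it meets exactly one discarded $A$-set and no retained one, by property 1. Then $(*)$ follows from property 3 and admissibility.

Draw $\Gamma$ in $\Sigma$ using a spanning tree of each member and one edge for each adjacent pair. Every facial cycle is induced, since a chord would be a separating clique.

The members on one face have a union of diameter at most $\delta$. To see this, cut the face open along the trees. Each edge of $\Sigma$ that is a chord of this disc joins the same member or consecutive members. Cutting off the pockets behind these chords leaves a chordless disc whose boundary still meets every member on the face. Its interior vertices are uncovered, connected, and adjacent to all these members. So the members lie in one set $Z_Q$.

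**Step 3: Red and blue curves.** Fix an $A$-set $A$, and let $A'$ be its $W$-neighbourhood. All other $A$-sets lie in one component of $\Sigma-A'$. Otherwise, two of them are separated by a fundamental cycle of a spanning tree of $A'$ grown breadth-first from $A$. By $(*)$, the members meeting this cycle lie in a clique, and this clique separates $\Gamma$.

So for each $i\in\{1,\dots,W\}$, the interface between the vertices at distances $i-1$ and $i$ from $A$ contains a circle separating $A$ from all other $A$-sets. Colour these circles red.

Next, consider a face of $\Gamma$ with consecutive members $A_1,B,A_2$. Measure distance from $B$ in the complement of the $A$-sets. For $i\in\{1,\dots,W\}$, consider the interface between distances $i-1$ and $i$ inside this face. It ends only in triangles that contain a vertex of an $A$-set, and by $(*)$ that set is $A_1$ or $A_2$. It has an odd number of ends at $A_1$, because the distance goes from $0$ to more than $W$ along the neighbours of $A_1$ in the face. Hence it contains an arc from $A_1$ to $A_2$. Colour one such arc blue for each $i$.

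The red circles are disjoint, and the blue arcs are internally disjoint. Each triangle contains at most one segment of each colour, and we draw these with at most one crossing.

Remove a thin disc around the tree of each $A$-set. The blue arcs then form bundles of $W$ parallel arcs. The bundles are the edges of a connected plane graph $\Theta$ whose vertices are the $A$-sets. The faces of $\Theta$ correspond to the $B$-sets and the faces of $\Gamma$, with one of each kind beside every edge. The $A$-sets on a face of $\Theta$ are within distance $\delta$ of each other.

**Step 4: Uncrossing.** While there is a bigon between a red and a blue curve, choose an innermost one, exchange its two sides, and smooth the two corners. This removes two crossings and creates none. It preserves the isotopy classes and the disjointness within each colour. When no bigon remains, each blue arc crosses the $W$ red circles around each of its ends exactly once, and has no other crossings.

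Let $S$ be the dual of $\Theta$ with every face coned off. Each end $A$ of an edge of $\Theta$ between faces $f,f'$ gives a triangle $Aff'$ of $S$. Near that end, the cells of the arrangement have coordinates $a,b\in\{0,\dots,W\}$, where $a$ counts red circles from $A$ and $b$ counts blue arcs from $f$. Label such a cell by the vertex of $S^{(W)}$ with barycentric coordinates
$$\tfrac1W\bigl(W-a,\ a-\min\{a,b\},\ \min\{a,b\}\bigr)\quad\text{in }Aff'.$$
The labels agree wherever two of these coordinate systems meet. The four labels around a crossing span two triangles, one triangle or an edge. Each triangle of $S^{(W)}$ arises from exactly one crossing.

Each triangle of $\Sigma$ contains only $O(1)$ pieces of the arrangement. So the labels define a faithful map on an $O(1)$-subdivision of $\Sigma$, and Lemma 6 gives $\psi$. All curves lie within $W+1$ of $M$, which completes (a).

Represent each vertex $A$ of $S$ by a vertex of $A$, and each vertex $f$ by a vertex of an $A$-set on $f$. Adjacent vertices have representatives within $O(\delta)$ of each other. Each $u\in U$ is within $O(\delta)$ of an $A$-set $A$, so $\psi(u)$ is within $O(\delta/W)$ of $A$ in $S$. This proves (b). ∎

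**Lemma 9.** *For every cactoid $X$ with at most $N$ vertices and every integer $W\ge1$, there are a cactoid $Y$ with $O(N^2)$ vertices and maximum degree at most $\Delta$, and a faithful map $\pi:X^{(c_0)}\to Y^{(W)}$, such that*
$$\operatorname{dist}_X(p,q)\le O(W\log^4N)\bigl(1+\operatorname{dist}_Y(\pi p,\pi q)\bigr)\qquad\text{for all points }p,q.$$

*Proof.* We first ignore the degree bound, and recursively construct a map with error $O(W\log^3N)$. Keep $\delta$ fixed as in Lemma 8.

Take a centroid of the block tree of $X$. Suppose first that it gives a vertex $x$ such that each component of $X-x$ has at most half the vertices. Then let $M=\{x\}$ and let $S$ be a vertex. Otherwise it gives a sphere $\Sigma$ such that at most half the vertices retract to any one vertex of $\Sigma$. Apply Lemma 8 with the corresponding weights, and compose $\psi$ with the retraction.

Let $U$ be the $\delta$-neighbourhood of $M$ in $X$. Each component $K$ of $X-U$ has at most half the vertices, and its neighbours form a set of diameter $O(\delta)$. The map $\psi$ takes a constant value $q_K$ on the cells meeting $K$.

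Let $K'$ be the set of vertices of $K$ at distance more than $3W$ from $U$. If $K'$ is empty, keep $\psi$ on $K$. Otherwise use Lemma 5 to contract the connected set $V(X)\setminus K'$ to a vertex $o$. This gives a cactoid with at most $|K|$ vertices. Recursion gives a map $\pi_K$ from it to some $Y_K$.

Join a vertex of the carrier of $q_K$ in $S$ to a vertex of the carrier of $\pi_K(o)$ in $Y_K$ by a wire. After $W$-fold subdivision, there is a walk of $3W$ steps, possibly with pauses, from $q_K$ to $\pi_K(o)$ through these carriers and the wire. Map $K\setminus K'$ along this walk according to distance from $U$, and use $\pi_K$ on the cells meeting $K'$. The resulting map is faithful.

The neighbours of $K'$ form a set of diameter $O(\delta)$. So replacing $o$ by one of them increases distances by $O(\delta)$. Hence the error of the new map, including that on the new wires, exceeds the largest recursive error by $O(\delta^2/W)$. The recursion has depth $O(\log N)$, so the final error is $O(W\log^3N)$. The target has $O(N^2)$ vertices.

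Finally, run this construction with $cW$ in place of $W$, where $c=O(\log N)$, and apply Lemma 7 to the target. Following representatives along a shortest path gives the stated inequality. ∎

## 5 Load Balancing

Let $g:Y\to H$ be simplicial. Suppose that each vertex $w$ of $H$ has its own non-negative weight function $\mu_w$ on the facets of $Y$. The *load* of $w$ is the total $\mu_w$-weight of the facets that have a vertex mapped to $w$.

When $Y$ is subdivided, each new facet inherits the full weight of the facet containing it. When $\kappa:H'\to H$ is simplicial, each vertex $w'$ of $H'$ inherits the function $\mu_{\kappa(w')}$.

### 5.1 Splitting Vertices

**Lemma 10.** *For each $m\ge2$ there is $c=O(\log m)$ with the following property. Let $g:Y\to H$ be a faithful map from a cactoid to a host, both of maximum degree at most $\Delta$. Then there are a host $H'$ of maximum degree at most $\Delta$ and faithful maps $g':Y^{(c)}\to H'$ and $\kappa:H'\to H$ such that:*

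*(a) $\kappa g'$ follows $g$, and $O(m)$ vertices lie over each vertex of $H$;*

*(b) for each $w'\in V(H')$, either the load of $w'$ is at most $O(c^2/m)$ times the load of $\kappa(w')$, or all points at $w'$ lie in the closed star of one vertex of $Y$.*

*Proof.* Map each vertex of $Y^{(4)}$ to the vertex of $Y$ with the largest barycentric coordinate, breaking ties by a fixed order. This map is faithful. Replace $Y$ by $Y^{(4)}$ and $g$ by the composite. Loads increase by a factor of at most 16.

Label the vertices by $g$. For each region and each boundary circle of its neighbourhood in a sphere, call the vertices of the region along that circle a *rim*. Rims are connected. They are also pairwise disjoint because of the subdivision. Indeed, a rim vertex lies in the interior of an original edge or triangle on which $g$ is not constant, and only one boundary circle of a given region passes through such a cell. So we can choose a spanning tree $T$ of $Y$ that contains a spanning tree of every rim.

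Fix $w\in V(H)$. Give each vertex of $g^{-1}(w)$ the total $\mu_w$-weight of its incident facets, and give all other vertices weight zero. The total weight is at most three times the load of $w$. Root $T$, and repeatedly choose a lowest vertex whose remaining subtree has more than a $1/m$ fraction of the total, removing that subtree each time. At most $m$ vertices are chosen. Let $E_w$ be the set of $O(m)$ edges of $T$ incident with them.

The *parts over $w$* are the non-empty intersections of $g^{-1}(w)$ with the components of $T-E_w$. Each part is a single vertex or has at most a $1/m$ fraction of the weight.

We claim that the parts over $w$ belong to $O(m)$ adjacent pairs of parts, and meet $O(m)$ triangles with vertices in three different parts. Delete from $T$ the sets $E_x$ for all $x$ equal or adjacent to $w$. This leaves $O(m)$ subtrees. Each relevant part is determined by a label and a subtree, so Lemma 5, applied to the subtrees, bounds the number of pairs. The triangles are of three kinds.

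- Those with three labels number at most $\Delta$, since $g$ is faithful.
- Those with one label meet three subtrees, so they number $O(m)$ by Lemma 5.
- Those with two labels contain two consecutive vertices of a rim that lie in different parts. A rim containing $j$ deleted edges accounts for at most $2j$ of them, by (NC). The rims are disjoint, so the total is $O(m)$.

This proves the claim.

Take the quotient of $Y$ with the parts as labels. Identify the vertices that belong to the same part, and identify wires that have the same ends and the same image in $H$. The result is a complex $K$, and $g$ factors as $Y\to K\to H$ with both maps faithful. By the claim, the degrees of the vertices of $K$ over $w$ sum to $O(m)$.

Apply Lemma 7 to $K$ to obtain $H'$. This gives (a). The further subdivision multiplies loads by $O(c^2)$. A vertex of $H'$ over a single-vertex part satisfies the second alternative in (b), and every other vertex satisfies the first. ∎

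### 5.2 Sliding Along Needles

Let $H^+$ be obtained from a host $H$ by attaching a pendant wire, called a *needle*, at every vertex. For a cell $\tau$ of $H$, let $\tau^+$ be $\tau$ together with the needles at its vertices.

**Lemma 11.** *Let $g:Y\to H$ be as in Lemma 10. Let $P$ be a finite family of points of $Y$, and let $P_w$ consist of those at $w$. Let $H^\sharp$ be an $\ell$-subdivision of $H^+$ with at most $N$ vertices and maximum degree at most $b$, in which each needle has at least $h$ edges.*

*For each $s\in V(H^\sharp)$, choose a vertex $w(s)$ of its carrier in $H$, or the base of its needle, and put $\vartheta_s=|P_{w(s)}|/h$.*

*Then there are $c=O_b(\ell)$, depending only on $b$ and $\ell$, a cactoid $Z$ of maximum degree at most $\Delta$, and faithful maps $\iota:Y^{(c)}\to Z$ and $f:Z\to H^\sharp$ such that:*

*(a) $f\iota(\sigma)\subseteq g(\sigma)^+$ for each cell $\sigma$ of $Y$, so that every point at $s$ is at $w(s)$;*

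*(b) the preimage under $\iota$ of each closed star has diameter $O_b(1)$ in $Y$;*

*(c) each $s$ has load $O_b(\vartheta_s\log N)$ for the weights*
$$\mu_s(\tau)=\min\bigl\{\vartheta_s,\ |\{p\in P:\ p\text{ is at }s,\ \iota(p)\in\tau\}|\bigr\}.$$

*Proof.* Call a vertex of $Y$ *frozen* if it belongs to a triangle that is rainbow under $g$. Map each frozen vertex $y$ to $g(y)$. Map each other vertex $y$ to a point on the needle at $g(y)$, at an independent uniformly random height in $[0,h]$.

If $\sigma$ is not a rainbow triangle, then $g(\sigma)^+$ is a path. Extend the map affinely over $\sigma$, using arc length on this path. Let $c'=\lceil C\ell\rceil$, and round the images of the vertices of $Y^{(c')}$ to the nearest vertices of $H^\sharp$. On rainbow triangles use Lemma 6(b). This gives a faithful map $Y^{(c')}\to H^\sharp$ satisfying (a).

Fix $s$. For a cell $\sigma$ of $Y$, let $\xi_\sigma$ be the number of points of $P$ that have carrier $\sigma$ and are at $s$, truncated at $\vartheta_s$. Only cells with $w(s)\in g(\sigma)$ contribute, and only $O(1)$ of these have a frozen vertex.

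In any other cell, each point has a barycentric coordinate of at least $1/3$. Conditioning on the heights of the other vertices shows that the point is at $s$ with probability $O(1/h)$. Hence $\mathbb E\sum_\sigma\xi_\sigma=O(\vartheta_s)$.

The cells split into $O(1)$ classes of pairwise disjoint cells. Within a class, the variables $\xi_\sigma$ are independent and lie in $[0,\vartheta_s]$. By the Chernoff bound and a union bound, we can fix the heights so that
$$\sum_\sigma\xi_\sigma=O(\vartheta_s\log N)\qquad\text{for every }s.\tag{1}$$

Now label each vertex of $Y^{(c')}$ by its image together with a *type*. All vertices in closed rainbow triangles have one common type. The type of any other vertex is the open cell of $Y$ containing it.

Each cell of $Y$ meets $O(1)$ regions with a given image. For rainbow triangles this holds because the fibres are connected. In any other open cell, the vertices with a given image form a strip $t\le\varphi<t+1$, where $\varphi$ is affine and changes by at most $1/3$ along each edge. The subcomplexes induced by $\varphi\ge t$ and by $\varphi<t+1$ are connected. Together they cover a simply connected complex, so their intersection is connected.

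Each region meets $O(1)$ cells of $Y$, since a vertex of $H^\sharp$ lies in $O(1)$ triangles of $H$. By (NC), the quotient therefore has maximum degree $O_b(1)$. Apply Lemma 7 to the quotient to obtain $Z$, $\iota$ and $f$. Properties (a) and (b) follow.

For (c), each region with image $s$ gives rise to $O_b(1)$ facets of $Z$. The points counted in these facets come from $O_b(1)$ cells of $Y$ near the region. So each term of (1) is charged $O_b(1)$ times. ∎

## 6 Thick Layouts

A PL embedding of a host in $\mathbb R^d$ is *tame* if its spheres are locally flat and, when $d=3$, every wire incident with a sphere leaves it on the positive side. The positive side is determined by the orientations of the sphere and of $\mathbb R^3$.

### 6.1 Lifting a Faithful Map

The next lemma is where the assumption $d\ge3$ enters.

**Lemma 12.** *Let $H$ be a tamely embedded host. Take disjoint balls around its vertices, in which $H$ is a cone. Take disjoint tubes around the remaining parts of its edges, in which $H$ is a product. Let $\kappa:H'\to H$ be a faithful map between hosts.*

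*Then $H'$ has a tame embedding that coincides with $H$ outside the balls and tubes, and is a product in each tube. Each cell $\tau$ lies in the union of $\kappa(\tau)$ with the balls and tubes of the vertices and edges of $\kappa(\tau)$.*

*Proof.* Outside the balls and tubes, use the unique triangle over each triangle of $H$.

Consider the preimage of an interior point of an edge $e$. It is a compact 1-manifold together with isolated points, and its ends correspond to the triangles that map onto triangles at $e$. Since $\kappa$ is faithful, it consists of circles, points and, if $e$ is not a wire, exactly one arc, which may be degenerate.

Draw this *pattern* in a cross-section of the tube. The arc replaces the middle of the segment in which $H$ meets the cross-section. The circles are unknotted and lie in tiny disjoint balls away from the arc and the points. If $d=3$, put the circles and points on the positive side of the arc, and direct each circle so that its positive side faces outwards. Extend the pattern along the tube.

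Inside the ball of a vertex $w$ we must embed the preimage of a neighbourhood of $w$. It consists of wires and of subsurfaces of spheres, and the boundary circles of these subsurfaces are already placed. If $w$ lies on a sphere, then one circle is the old one, and it bounds the old disc. Every other circle bounds a tiny disc. Take all these discs to be disjoint.

For each subsurface with boundary, connect the discs of its boundary circles by thin tubes in a tree pattern. For each closed subsurface, take a small sphere.

If $d\ge4$, the tubes can be attached so as to respect orientations. If $d=3$, the positive sides of all the discs face one complementary region. Run the tubes through this region, and put the small spheres in it with their positive sides outwards. This respects orientations and leaves the region connected.

An orientation-preserving identification of the boundaries of two connected compact planar surfaces extends to a homeomorphism. So we have embedded the required subsurfaces. Finally, draw the wires disjointly in the complement, using the positive region when $d=3$. ∎

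### 6.2 Rooms and Corridors

A tamely embedded host is *$b$-regular* if its cells are straight simplices with vertices in $\mathbb Z^d$ and edges of length at most $b$. Up to translation, such hosts have finitely many local configurations. So they have maximum degree $O_b(1)$, and disjoint cells are at distance at least $5\eta(b)$ for some positive non-increasing function $\eta$.

**Lemma 13.** *There are constants $\gamma>0$ and $C_1\ge1$, depending only on $d$, such that for every sufficiently large integer $\Lambda$ and every $b$ there is $b'\ge b$ with the following property.*

*Let $H$ be a $b$-regular host, and let $G_0\to H$ be given by Lemma 7. Let $G_k\to\dots\to G_0$ be faithful maps between hosts of maximum degree at most $\Delta$, each with at most $\gamma\Lambda^{d-1}$ vertices over any vertex. Let $\kappa:G_k\to H$ be the composite.*

*Then $G_k^+$ has a $b'(C_1\Lambda)^k$-subdivision with a $b'$-regular embedding, in which each needle has at least $\Lambda^k/b'$ edges. Moreover, for some $\rho\ge\Lambda^k$ and every cell $\tau$ of $G_k$, the set $\tau^+$ lies within distance $\rho\,\eta(b)$ of $\rho\cdot\kappa(\tau)$.*

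The important features are that $C_1$ does not depend on $\Lambda$, and that $b'$ does not depend on $k$.

*Proof.* Extend each map $G_{i+1}\to G_i$ by sending needles onto needles. Extend $G_0\to H$ by collapsing the needles.

**Layouts.** For each combinatorial type of vertex of degree at most $\Delta+1$, fix a tame *model* of its neighbourhood in the unit cube, with rational coordinates. In a model, the edges leave perpendicularly through interior points of the faces of the cube. The sphere, if there is one, meets the boundary in an axis-parallel polygon that is straight at these points.

A *layout with room size $a$* is a tame embedding of the following form.

- The vertices lie in disjoint axis-parallel cubes of side $a$, called *rooms*, each containing a scaled model.
- Outside the rooms, each edge is an axis-parallel path. Its $\ell_\infty$-neighbourhood of radius 1, cut off at the rooms, is an embedded tube called its *corridor*.
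- Corridors are disjoint from each other, and meet rooms only at their two ends.
- The corridor of a wire meets the host only in that wire. Any other corridor meets the host in the ribbon swept out by an axis-parallel diameter of its cross-section, with mitre joints at the corners.

The *core* of a triangle is the disc that remains outside the rooms and corridors. Its boundary is an axis-parallel polygon.

We use the following *straightening* operation. Consider a tame piece of a host in a ball, and prescribe disjoint cubes for its vertices. By tameness and the disc theorem, an isotopy fixing the boundary turns these cubes into rooms. A further isotopy makes the edges axis-parallel and flattens their ribbons. Any twisting of a ribbon is absorbed by inserting small coils, each of which turns the ribbon by a right angle. All coordinates can be taken rational, and all sufficiently thin corridors are then valid.

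**One step.** We show that, when $a$ is large enough in terms of $\Lambda$, a layout of $G_i^+$ with room size $a$ yields one of $G_{i+1}^+$ with the same room size. Magnify the layout by $\Lambda$, and apply Lemma 12 in its rooms and corridors.

An old corridor now has radius $\Lambda$, and at most $(\Delta+1)\gamma\Lambda^{d-1}$ new edges pass through it. For small $\gamma$, a homeomorphism of the cross-section fixing its boundary puts these edges at lattice points at least 4 apart. We can also arrange that, within distance 1 of each such point, the pattern is just that point or a straight axis-parallel segment. Taking the product along the old corridor gives valid new corridors.

An old room now has side $\Lambda a$. Just behind each entrance, dilate the pattern until its width is a fixed small fraction of the side of the room. Do this one coordinate at a time, leading the columns of strands along nested staircases in the plane spanned by that coordinate and the inward direction. This is the effect of a PL homeomorphism of that plane times the identity. It preserves the radius of the new corridors and the form of their ribbons.

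Rescale the old room to the unit cube. What remains to be embedded no longer depends on $a$. It is determined by the model, the patterns at the entrances, and the combinatorial structure over the old vertex. So it belongs to a finite list that depends only on $d$ and $\Lambda$.

For each case on the list, fix one embedding from Lemma 12 and straighten it, using new rooms of side $1/\Lambda$. These fit, since there are only $\gamma\Lambda^{d-1}$ of them. The new corridors must have radius $1/(\Lambda a)$. Since the list is finite, this is thin enough in every case once $a$ is large. This completes the step.

**The first layout.** Apply Lemma 12 to $G_0^+\to H$, using balls and tubes of radius less than $\eta(b)$. Make the strands axis-parallel, with flat ribbons, near the midpoint of each edge of $H$. Then straighten the remaining piece around each vertex.

Up to translation, the number of cases is bounded in terms of $b$. So we may use rooms of one common size, with corridors as thin as we like. Magnifying by a constant gives a layout of $G_0^+$ whose room size $a=a(b,\Lambda)$ is large enough for the step above. We may assume that each needle runs through a straight piece of corridor of length at least 1.

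Now perform $k$ steps. New rooms and corridors lie inside the old ones over the same cell, which gives the required position of $\tau^+$. Each needle of $G_k^+$ contains a straight segment of length at least $\Lambda^k$.

**Triangulating.** Each step fills the old rooms, corners and unit lengths of corridor with translates of finitely many rational pieces. Let $q$ be a common denominator for these pieces and for those of the first layout. Triangulate the pieces compatibly, once and for all, placing vertices at spacing $1/q$ along the boundaries of the old and new cores.

When an old core $D$ is magnified by $\Lambda$, triangulate it as $D^{(\Lambda)}$. Its triangles remain congruent to the old ones, and the spacing on its boundary is again $1/q$. At the end, also triangulate inside the last rooms and corridors, and scale by $q$. The embedding is $b'$-regular for some $b'$ independent of $k$.

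Let $L_i$ be the greatest length of a corridor after $i$ steps, and suppose that all cores are then $F_i$-fillable. A new edge passes through at most one old corridor and two old rooms. Its offset from the old axis changes its length by $O(\Lambda)$ at each of the $O(L_i)$ corners. Thus
$$L_{i+1}\le C\Lambda L_i+O_{b,\Lambda}(1).$$
A new core consists of at most one subdivided old core and $O_{b,\Lambda}(L_i)$ further triangles. By Lemma 6(a), we can take
$$F_{i+1}\le C\Lambda F_i+O_{b,\Lambda}(L_i).$$
Hence $L_k$ and $F_k$ are both $O_{b,\Lambda}((C_1\Lambda)^k)$ for a suitable $C_1$. Each whole triangle is obtained from its core by adding $O_{b,\Lambda}(L_k)$ triangles. One more application of Lemma 6(a), and an increase of $b'$, completes the proof. ∎

## 7 The Embedding: Proof of Theorem 3

We may assume that $\varepsilon$ is small and that $N$ is large in terms of $d$ and $\varepsilon$. It suffices to prove the theorem with $N^{O(\varepsilon)}$ in place of $N^\varepsilon$.

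**Parameters.** For an integer $\Lambda$, choose $m=\Theta(\Lambda^{d-1})$ so that Lemma 10 produces at most $\gamma\Lambda^{d-1}$ vertices over each vertex. Let $c=O(\log\Lambda)$ be the value in that lemma. Fix $\Lambda$ so large that $C_1c\le\Lambda^\varepsilon$ and the load factor $O(c^2/m)$ is at most $\Lambda^{1-d+\varepsilon}$.

Let $k$ be the least integer with $\lambda:=\Lambda^k\ge N^\varepsilon$, and let $J=\lceil1/\varepsilon\rceil$. Put $b_J=1$, and let $b_{j-1}$ be the value $b'$ given by Lemma 13 for $b_j$. All these constants are at most $b:=b_0$, which depends only on $d$ and $\varepsilon$. Put $\ell=b(C_1\Lambda)^k$.

Each stage below applies Lemma 11 once, Lemma 7 once, and Lemma 10 $k$ times. We use the same subdivision factors in every stage. Their product is
$$W=O_b(\ell)\,c^k\le\lambda^{1+2\varepsilon}.$$

**The coarse approximations.** Let $X_0=\Sigma$. For $j<J$, obtain $X_{j+1}$ from $X_j$ by Lemma 9 with parameter $c_0W$. Put $Y_j=X_j^{(c_0)}$. We then have faithful maps
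$$Y_j\to Y_{j+1}^{(W)}.$$
Each $Y_j$ has $N^{O_\varepsilon(1)}$ vertices, and has maximum degree at most $\Delta$ if $j\ge1$.

Write $v_j$ for the image in $Y_j$ of a vertex $v$ of $\Sigma$. Iterating Lemma 9 gives
$$\operatorname{dist}_\Sigma(u,v)\le\lambda^{(1+3\varepsilon)j}\bigl(1+\operatorname{dist}_{Y_j}(u_j,v_j)\bigr).\tag{2}$$

**The hosts.** For $j=J,\dots,0$ we construct:

- a host $H_j$ of maximum degree at most $\Delta$;
- a faithful map $g_j:Y_j\to H_j$; and
- a $b_j$-regular $\ell$-subdivision $H_j^\sharp$ of $H_j^+$, whose needles have at least $\lambda/b$ edges.

For $w\in V(H_j)$, let $P_w$ be the set of $v\in P$ such that $v_j$ is at $w$. Start with $H_J$ a single vertex, whose needle is a straight path with $\lambda$ edges.

Given $H_j$ with $j\ge1$, apply Lemma 11 with $h=\lambda/b$. This gives a cactoid $Z$, a map $Z\to H_j^\sharp$, and weights $\mu_s$. Apply Lemma 7 to $H_j^\sharp$ to obtain $G_0$. Composing gives a faithful map from a subdivision of $Z$ to $G_0$, with loads larger by a factor $O_b(1)$. Then apply Lemma 10 $k$ times to obtain $G_1,\dots,G_k$.

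Set $H_{j-1}=G_k$, and obtain $H_{j-1}^\sharp$ from Lemma 13, with scale factor $\rho_j\ge\lambda$. The maps compose to
$$g_{j-1}:Y_{j-1}\to Y_j^{(W)}\to H_{j-1}.$$
Each stage multiplies the size of the host by $N^{O(1)}$, so the logarithmic factor in Lemma 11 is $O_\varepsilon(\log N)$.

If a vertex $w'$ of $H_{j-1}$ lies over $s\in V(H_j^\sharp)$, call $w=w(s)$ its *parent*. Then $P_{w'}\subseteq P_w$.

**Claim 14.** *Either $|P_{w'}|\le\lambda^{-d+2\varepsilon}|P_w|$, or the image of $P_{w'}$ in $Y_j$ has diameter $O_\varepsilon(1)$.*

*Proof.* Suppose that the second alternative of Lemma 10(b) holds for the image of $w'$ in some $G_i$. Then the points at $w'$ lie in one closed star of $Z$, and Lemma 11(b) gives the diameter bound.

Otherwise the load of $w'$ is at most
$$O_\varepsilon(\log N)\,\vartheta_s\,\lambda^{1-d+\varepsilon},\qquad\text{where }\vartheta_s=b|P_w|/\lambda.$$
We may assume that $P_w\ne\emptyset$, so this load is less than $\vartheta_s$. Hence no facet contributing to it has a truncated weight. Every point at $w'$ lies in such a facet, so $|P_{w'}|$ is at most the load. This is at most $\lambda^{-d+2\varepsilon}|P_w|$ for large $N$. ∎

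**Claim 15.** *There is $D_0=n^{1/d}N^{O(\varepsilon)}$ such that, for all $j$ and all $w\in V(H_j)$, the set $P_w$ has diameter at most $\lambda^jD_0$ in $\Sigma$.*

*Proof.* Assume that $P_w\ne\emptyset$. Let $t$ be the least integer with $\lambda^{(d-2\varepsilon)t}>n$.

Suppose that $j+t\le J$. The first alternative of Claim 14 cannot hold at all of the $t$ steps from $w$ to its ancestor in $H_{j+t}$. So the image of $P_w$ has diameter $O_\varepsilon(1)$ in some $Y_i$ with $i\le j+t$. By (2),
$$\operatorname{diam}P_w\le O_\varepsilon\bigl(\lambda^{(1+3\varepsilon)(j+t)}\bigr).$$
If $j+t>J$, the same bound holds because $N\le\lambda^J$.

Finally, $\lambda^t\le\lambda\,n^{1/(d-2\varepsilon)}$ and $\lambda^{3\varepsilon J}=N^{O(\varepsilon)}$. Since $n\le N$, the claim follows. ∎

**The map.** Let $F(v)\in\mathbb R^d$ be the position of the vertex $g_0(v)$ in the embedding of $H_0^\sharp$. Each edge of $H_0$ has Euclidean length at most $b\ell$. So $F$ has Lipschitz constant at most $c_0b\ell=N^{O(\varepsilon)}$.

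Let $E_j(v)\subseteq H_j^\sharp$ be the carrier of $g_j(v_j)$ in $H_j$, together with its needles. By Lemma 11(a), and because the subsequent maps follow one another, the carrier of $g_{j-1}(v_{j-1})$ maps into $E_j(v)$. By Lemma 13, the set $E_{j-1}(v)/\rho_j$ therefore lies within $\eta(b_j)$ of $E_j(v)$.

Put $R_j=\rho_1\cdots\rho_j\ge\lambda^j$. We have $F(v)\in E_0(v)$ and $\eta(b_i)\le\eta(b_j)$ for $i\le j$. Summing a geometric series gives
$$\operatorname{dist}\bigl(F(v)/R_j,\ E_j(v)\bigr)\le2\eta(b_j).\tag{3}$$

Now let $u,v\in P$ with $\operatorname{dist}(u,v)>D_0$. Choose the largest $j$ with $\lambda^jD_0<\operatorname{dist}(u,v)$, so that $0\le j<J$. By Claim 15, the carriers of $g_j(u_j)$ and $g_j(v_j)$ have no common vertex. Thus $E_j(u)$ and $E_j(v)$ are disjoint subcomplexes of $H_j^\sharp$, and are at distance at least $5\eta(b_j)$. By (3),
$$\|F(u)-F(v)\|\ \ge\ \eta(b_j)R_j\ \ge\ \eta(b)\lambda^j\ \ge\ \frac{\eta(b)}{\lambda D_0}\operatorname{dist}(u,v).$$
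Dividing $F$ by $c_0b\ell$ proves Theorem 3. ∎

## Appendix

### A Proof of Lemma 6

The dual graph of a triangulated disc has a node in each triangle and a *leg* across each boundary edge. The dual of $T^{(c)}$ is a hexagonal grid.

A filling of $D$ draws a subdivision of the dual of $D$ in this grid: take the grid edges that cross edges whose ends have different images, and discard closed loops. Conversely, given such a drawing, map each vertex of $T^{(c)}$ to the face containing it. This is a filling with connected fibres.

The statement about $D^{(c)}$ follows by subdividing a filling. To add $t$ triangles, copy the drawing for $D$ into the middle of a grid of side $C(\ell+t)$. By standard river routing, $O(\ell+t)$ legs can be led through $O(\ell+t)$ concentric rings to any positions that have the same cyclic order and are a large constant distance apart.

First space the legs in this way, leaving $t$ spare positions. Order the new triangles so that each meets the preceding disc in exactly one or two edges. Each triangle then splits a leg or merges two consecutive legs. This takes $O(1)$ rings, during which the other legs shift by at most one position. So the enlarged disc is $O(\ell+t)$-fillable. Starting from a single triangle gives the first statement of (a).

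For (b), map each edge by rounding its constant-speed parametrization, with ties broken by a fixed order. In each triangle, route the legs to the boundary edges at which the rounded value changes. These are sufficiently far apart because $c\ge C\ell$. ∎

### B Proof of Lemma 7

Around each vertex $v$, subdivide $K$ by $O(\log b)$ concentric copies of the link of $v$. Call them rings, and number them $0,1,\dots$ from the outside. Triangulate the resulting quadrilaterals and central hexagons. By Lemma 6(a), this is an $O(\log b)$-subdivision.

Treat each component of the link separately. Number its vertices consecutively from 0. In ring $j$, contract each block of vertices on which $\lfloor i/2^j\rfloor$ is constant, where $i$ is the number of the vertex. Stop at the first ring in which the component is a single block.

Make these final blocks the leaves of a balanced binary tree. Map the remaining rings of each component along the path from its leaf to the root, and map $v$ to the root. Let $K'$ be the resulting complex, with the contractions on each sphere performed as in Lemma 5.

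The spheres of $K'$ are disjoint, and $K'$ is a cactoid if $K$ is. Each block has $O(1)$ neighbours, so the degrees are bounded by an absolute constant. The numbers of blocks in successive rings decrease geometrically, so $v$ gives rise to $O(1+\deg v)$ vertices.

Let $\kappa$ map all these vertices to $v$. Exactly one triangle in each central hexagon maps onto the original triangle, so $\kappa$ is faithful. Lemma 6(b), followed by the contractions, gives $\theta$. By construction, $\kappa\theta$ maps every cell of $K$ into itself. ∎

## References

1. R. Babilon, J. Matoušek, J. Maxová and P. Valtr. Low-distortion embeddings of trees. *J. Graph Algorithms Appl.* 7(4):399–409, 2003.
2. M. Bădoiu, J. Chuzhoy, P. Indyk and A. Sidiropoulos. Embedding ultrametrics into low-dimensional spaces. *Proc. 22nd Symposium on Computational Geometry*, 2006.
3. M. Bateni, E. D. Demaine, M. Hajiaghayi and M. Moharrami. Plane embeddings of planar graph metrics. *Discrete Comput. Geom.* 38:615–637, 2007.
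4. S. N. Bhatt and F. T. Leighton. A framework for solving VLSI graph layout problems. *J. Comput. System Sci.* 28:300–343, 1984.
5. M. Bonamy, N. Bousquet, L. Esperet, C. Groenland, C.-H. Liu, F. Pirot and A. Scott. Asymptotic dimension of minor-closed families and Assouad–Nagata dimension of surfaces. *J. Eur. Math. Soc.* 26(10):3739–3791, 2024.
6. Y. Diao, C. Ernst, A. Por and U. Ziegler. The ropelengths of knots are almost linear in terms of their crossing numbers. *J. Knot Theory Ramifications* 28, 2019.
7. B. Farb and D. Margalit. *A Primer on Mapping Class Groups*. Princeton University Press, 2012.
8. K. Fujiwara and P. Papasoglu. Asymptotic dimension of planes and planar graphs. arXiv:2002.01630.
9. M. Gromov and L. Guth. Generalizations of the Kolmogorov–Barzdin embedding estimates. *Duke Math. J.* 161:2549–2603, 2012.
10. A. Gupta. Embedding tree metrics into low-dimensional Euclidean spaces. *Discrete Comput. Geom.* 24:105–116, 2000.
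11. M. Jørgensen and U. Lang. Geodesic spaces of low Nagata dimension. arXiv:2004.10576.
12. A. N. Kolmogorov and Ya. M. Barzdin. On the realization of networks in three-dimensional space. *Problemy Kibernetiki* 19:261–268, 1967.
13. J. Matoušek. Bi-Lipschitz embeddings into low-dimensional Euclidean spaces. *Comment. Math. Univ. Carolin.* 31(3):589–600, 1990.
14. J. Matoušek and A. Sidiropoulos. Inapproximability for metric embeddings into $\mathbb R^d$. *Trans. Amer. Math. Soc.* 362:6341–6365, 2010.
15. I. Newman and Y. Rabinovich. A lower bound on the distortion of embedding planar metrics into Euclidean space. *Discrete Comput. Geom.* 29:77–81, 2003.
16. S. Rao. Small distortion and volume preserving embeddings for planar and Euclidean metrics. *Proc. 15th Symposium on Computational Geometry*, 1999.
17. C. P. Rourke and B. J. Sanderson. *Introduction to Piecewise-Linear Topology*. Springer, 1972.
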